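# Achieving the Capacity of the $N$-Relay Fading Diamond Network Within $\log\log N$ Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian diamond network, a source reaches a destination through $N$ parallel relays. Chern and Özgür, and independently Sengupta, Wang and Fragouli, approximated its capacity within $O(\log N)$ bits by comparing relaying strategies with the cutset bound. To our knowledge, no approximation of smaller order is known for arbitrary link strengths, with or without fading.

We determine the capacity within $O(\log\log N)$ bits, uniformly in all $2N$ link strengths, under fast fading known only to the receivers. Rayleigh fading and pure phase fading are both covered. The approximation is an explicit concave program, achieved by noisy network coding with a separate quantization level at each relay. The cutset bound can be loose by $(1-o(1))\log N$ in this model, so the main work is a new converse that applies to all codes. We also show that $\log\log N$ is the exact order of the worst-case loss of this strategy. Static channels whose phases are known to the relays are not covered.

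## I. Introduction

Quantize-map-and-forward [3] and noisy network coding [4] approach the cutset bound of any Gaussian relay network within a gap linear in the number of relays $N$. For the diamond network, Chern and Özgür [1] reduced the gap to $O(\log N)$. They did so with partial decode-and-forward, and also with noisy network coding in which every relay quantizes at $N$ times the noise level.

A gap of $\log N$ is still as large as the entire gain from combining $N$ comparable observations. Such an approximation cannot say how much of that gain a network can realize. Can the capacity be found to higher accuracy, and does a simple strategy attain it?

We answer both questions for the fast-fading diamond network with arbitrary link strengths. The model includes the network of [1] with the same channel magnitudes and with time-varying phases that the transmitters cannot track. We show that optimizing the quantization levels is all that is needed: no other strategy gains more than $O(\log\log N)$ bits. Both sides of the earlier approximation have to change. In some networks the cutset bound is too large by about $\log N$. In others, both strategies of [1] fall short of capacity by about $\log N$.

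The converse extracts quantization levels from an arbitrary code. It tracks the *forwarded noise* of a set of relays, meaning the entropy they create at the destination when the source codeword is known. Forwarded noise uses up capacity on the second hop. We prove that it also limits what the relays can convey about the codeword. These are the two roles that the quantization rate plays in noisy network coding. The difficulty is that the relay signals are superposed, so that the noise of one relay can hide that of another.

Section II gives the model and Section III the results. Section IV proves achievability, and Sections V and VI prove the converse. Section VII shows that the order of the gap is sharp. The appendix proves the lemmas used in Section VI.

### A. Related Work on the Diamond Network

The network is due to Schein and Gallager [2]. For static channels with equal gains, Niesen and Diggavi [7] found the capacity within a constant. Sengupta, Wang and Fragouli [5] obtained an $O(\log N)$ gap independently of [1], and optimized the quantizers for two relays and for symmetric networks. Kolte, Özgür and El Gamal [6] extended coarse quantization to other topologies and to fast fading. All these approximations use the cutset bound.

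For general topologies, a sublinear gap to that bound is impossible [8], [9]. Stronger converses for small networks appear in [9], [10], [12], [22].

We use several existing ideas. The balance between quantization rate and precision is familiar from the Gaussian CEO problem [13] and from oblivious relaying over bit pipes [14]. Lemma 1 follows the reverse hypercontractivity method of [10], [11]. The concavity argument in Section V-E plays a role similar to Courtade's entropy power inequality [15]. Lemma 5 is an information-theoretic relative of Marstrand's projection theorem; see [16] for another entropy version. The polymatroid arguments are standard [21].

## II. Model

Let $\mathcal N=\{1,\dots,N\}$. Relay $i$ and the destination receive

$$Y_i[t]=\sqrt{a_i}\,h_i[t]X[t]+Z_i[t],\qquad Y[t]=\sum_{i\in\mathcal N}\sqrt{b_i}\,g_i[t]X_i[t]+Z[t].$$

The noises are independent $\mathcal{CN}(0,1)$ variables, and every transmitter has unit average power. The link SNRs $a_i,b_i\ge0$ are arbitrary and known to all nodes.

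The fading coefficients are independent across links and time, with $h_i[t]\sim h$ and $g_i[t]\sim g$. The destination knows all of them and the source knows none. The relays may know the first-hop coefficients, but not the second-hop coefficients. Each relay may apply any function to its whole received block. The capacity $C$ is the supremum of rates achievable with vanishing average error probability.

We assume that $\mathbf E|h|^2=\mathbf E|g|^2=1$, that $\mathbf Eg=0$, and that $\log|h|$ and $\log|g|$ are integrable. We also assume that, for some $\theta\in(0,1/2]$,

$$\mathbf Ee^{\theta|h|^2}<\infty,\qquad \big|\mathbf E\,e^{2\mathrm i\,\mathrm{Re}(\bar\omega g)}\big|\le(1+|\omega|^2)^{-\theta}\quad(\omega\in\mathbb C).\tag{1}$$

These conditions hold for *Rayleigh fading*, where $h,g\sim\mathcal{CN}(0,1)$, and for *phase fading*, where $h,g$ are uniform on the unit circle. They also allow a static first hop, $h=1$.

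Logarithms are natural and $L=\log N$. The constants in $O(\cdot)$ and $\lesssim$ depend only on the laws of $h$ and $g$. For $B\subseteq\mathcal N$ we write $b(B)=\sum_{i\in B}b_i$, and likewise for other vectors.

## III. Main Result

Define

$$R^*=\max_{w\in[0,1]^N}\ \min_{\Lambda\subseteq\mathcal N}\Big\{\log\Big(1+\sum_{i\notin\Lambda}a_iw_i\Big)+\log\big(1+b(\Lambda)\big)-w(\Lambda)\Big\}.\tag{2}$$

**Theorem 1.** There are constants $c_1,c_2$, depending only on the fading laws, such that for all $N\ge3$ and all link SNRs,

$$R^*-c_1\le C\le R^*+c_2\log\log N.$$

The lower bound is achieved by noisy network coding with quantization noise variance $1/w_i$ at relay $i$.

**Remark 1.** One can take $c_1$ to be one bit for phase fading and $2.67$ bits for Rayleigh fading. We have not optimized $c_2$. The expression in (2) is concave in $w$ and submodular in $\Lambda$, so $R^*$ can be computed efficiently to any accuracy. The quantizers of [1] correspond to $w_i=1/N$.

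**Theorem 2.** For phase fading and for Rayleigh fading, there are networks with

$$C\ge R^*+\big(\tfrac13-o(1)\big)\log\log N.$$

In these networks, noisy network coding with Gaussian inputs and Gaussian quantization noise loses at least $(\frac13-o(1))\log\log N$, for every choice of fixed quantization variances.

## IV. Noisy Network Coding

Apply [4, Theorem 1] with the fading coefficients included in the destination's output, as in [6]. Use independent $\mathcal{CN}(0,1)$ inputs and $\hat Y_i=Y_i+\hat Z_i$, where $\hat Z_i\sim\mathcal{CN}(0,1/w_i)$. If $w_i=0$, take $\hat Y_i$ constant. The achievable rate is

$$\min_\Lambda\Big\{\mathbf E\log\Big(1+\sum_{i\notin\Lambda}\frac{a_iw_i|h_i|^2}{1+w_i}\Big)+\mathbf E\log\Big(1+\sum_{i\in\Lambda}b_i|g_i|^2\Big)-\sum_{i\in\Lambda}\log(1+w_i)\Big\}.\tag{3}$$

For $\lambda_i\ge0$, concavity of the logarithm gives

$$\mathbf E\log\Big(1+\sum_i\lambda_i|h_i|^2\Big)\ge\log\Big(1+\sum_i\lambda_i\Big)+\mathbf E\log|h|^2,$$

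and the same holds for $g$. Since $1+w_i\le2$ and $\log(1+w_i)\le w_i$, the lower bound in Theorem 1 follows with $c_1=\log2-\mathbf E\log|h|^2-\mathbf E\log|g|^2$.

## V. The Converse

By adding very weak relays and using continuity of $R^*$, we may assume that $N$ is large and all $a_i,b_i$ are positive.

### A. Removing the First-Hop Fading

A *system* consists of:

- a finitely valued vector $X\in\mathbb C^T$ with $\mathbf E\|X\|^2\le T$;
- observations $Y_i=\sqrt{a_i}X+Z_i$;
- vectors $U_i\in\mathbb C^T$, produced from the $Y_i$ by independent randomized maps, with $\mathbf E\|U_i\|^2\le Tb_i$.

Put $S_B[t]=\sum_{i\in B}g_i[t]U_i[t]$. Let $Z^{(\beta)}$ denote fresh noise with independent $\mathcal{CN}(0,\beta)$ entries, and put $V_s=X+Z^{(s)}$. From now on, **all entropies and mutual informations involving the sums $S_B$ are conditioned on the coefficients $g_i[t]$.** We will show that every system satisfies

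$$R:=\tfrac1TI(X;S_{\mathcal N}+Z^{(1)})\le R^*+O(\log L).\tag{4}$$

To see that this suffices, take a reliable code and put $M_t=\max(1,\max_i|h_i[t]|^2)$. By (1), $\bar M:=\mathbf EM_t\lesssim L$. Given the first-hop coefficients, $Y_i[t]$ can be simulated from an observation of $\sqrt{M_t/\bar M}\,X[t]$ at SNR $\bar Ma_i$.

Concatenate many independent uses of the code and fix a typical sequence of first-hop coefficients. By Fano's inequality and the law of large numbers, we obtain a system with SNRs $2\bar Ma_i$ and $2b_i$ whose $R$ is at least the code rate minus $o(1)$. This change of SNRs increases $R^*$ by at most $\log(4\bar M)=O(\log L)$.

### B. Forwarded Noise

Define

$$\eta(B,\beta)=\tfrac1TI(U_B;S_B+Z^{(\beta)}\mid X),\qquad \eta(B)=\eta(B,1).$$

Then $\eta(B,\beta)\le\log(1+b(B)/\beta)$. Given $X$, the relay signals are independent. For independent summands, $I(A_1;A_1+A_2+A_3)\le I(A_1;A_1+A_2)$. It follows, as in [20], that $\eta(\cdot,\beta)$ is nondecreasing and submodular, and that

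$$\eta(B',\beta)-\eta(B,\beta)\ \text{ is nonincreasing in }\beta\text{ whenever }B\subseteq B'.\tag{5}$$

Group the relays into classes $\mathcal N_k=\{i:2^{k-1}<a_i\le2^k\}$, $k\in\mathbb Z$. The next two propositions, proved in Section VI, bound useful information in terms of forwarded noise. The first is effective when the forwarded noise is small, and the second when it is large.

**Proposition 1.** If $a_is\le1/2$ for all $i\in B$, then

$$\tfrac1TI(X;S_B+Z^{(\beta)}\mid V_s)\lesssim L\,\eta(B,\beta)+1/N.$$

**Proposition 2.** Let $B$ be a union of sets $B_k\subseteq\mathcal N_k$, each satisfying $N^{-3/2}\alpha\le2^k\le\alpha$ and $2^k\eta(B_k,\beta)\le\alpha$. Then

$$\tfrac1TI(X;S_B+Z^{(\beta)}\mid V_{1/\alpha})\lesssim\log L.$$

### C. A Cut Inequality

Let $\beta(\Lambda)=1+b(\Lambda)$. For any partition $\mathcal N=\Lambda\cup F\cup B$, with $\beta=\beta(\Lambda)$,

$$R\le\tfrac1TI(X;Y_F,S_B+Z^{(\beta)})+\log(4\beta)-\eta(\Lambda).\tag{6}$$

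To prove this, put $J=S_\Lambda+Z^{(1)}$, so that $\mathbf E\|J\|^2\le T\beta$. Giving $Y_F$ and $U_F$ to the destination shows that

$$TR\le I(X;Y_F)+h(S_B+J\mid Y_F)-h(S_B+J\mid X).$$

The quantity $I(S_B+J;S_B+Z^{(\beta)}\mid Y_F)$ is at least $h(S_B+J\mid Y_F)-T\log(2\pi e\beta)$. It is at most $h(S_B+Z^{(\beta)}\mid Y_F)-T\log(\pi e\beta)$. Thus

$$h(S_B+J\mid Y_F)\le h(S_B+Z^{(\beta)}\mid Y_F)+T\log2.$$

By conditional independence,

$$\begin{aligned}h(S_B+Z^{(\beta)}\mid X)-h(S_B+J\mid X)&\le I(Z^{(\beta)};S_B+J+Z^{(\beta)}\mid X)\\&\le I(Z^{(\beta)};J+Z^{(\beta)}\mid X)\le T\log(2\beta)-T\eta(\Lambda).\end{aligned}$$

These bounds give (6). Taking $B=\emptyset$ and writing $A(\Lambda)=1+a(\mathcal N\setminus\Lambda)$, we get

$$R\le\log\big(4A(\Lambda)\beta(\Lambda)\big)-\eta(\Lambda).\tag{7}$$

### D. Extracting the Quantization Levels

Call a cut $\Lambda$ *regular* if it contains every $i$ with $b_i\le\beta(\Lambda)/(4N)$, and every class $\mathcal N_k\not\subseteq\Lambda$ has $b(\mathcal N_k\setminus\Lambda)\ge b(\mathcal N_k)/2$.

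Every cut $\Lambda_0$ lies in a regular cut $\Lambda$ with $\beta(\Lambda)\le4\beta(\Lambda_0)$. To construct it, first add all relays with $b_i\le\beta(\Lambda_0)/N$. Then complete every class that already has more than half of its total $b$ in the cut.

Call a regular cut *critical* if

$$\eta(\Lambda)\le2L\quad\text{and}\quad\log\big(A(\Lambda)\beta(\Lambda)\big)\le R+2L.$$

We build $w$ from three ingredients.

*1) The forwarded noise.* Order the relays so that $a_1\ge\dots\ge a_N$. In this order, choose $w^0_i\in[0,1]$ as large as possible subject to $w^0(B)\le\eta(B)$ for all $B\subseteq\{1,\dots,i\}$.

Call a set $Q$ *tight* if $w^0(Q)=\eta(Q)$. If $w_i^0<1$, then $i$ lies in a tight subset of $\{1,\dots,i\}$. Unions of tight sets are tight by submodularity. So for each $k$ there is a tight set $Q_k\subseteq\{i:a_i>2^{k-1}\}$ containing every $i\in\mathcal N_k$ with $w_i^0<1$.

*2) The noise near critical cuts.* Let $\Lambda^*$ be a critical cut with the largest value $\beta^*$ of $\beta(\Lambda)$. For $k\ge1$, put $\ell_k=R-k\log2$ and

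$$\omega_k=\eta\big(\Lambda^*,\max(1,e^{\ell_k-3L})\big)-\eta\big(\Lambda^*,\max(1,e^{\ell_k+4L})\big)+\mathbf 1\{|\ell_k-\log\beta^*|\le5L\}.$$

If there is no critical cut, put $\omega_k=0$. Each real number lies in $O(L)$ of the intervals $[\ell_k-3L,\ell_k+4L]$. Since $\eta(\Lambda^*)\le2L$, we have $\sum_k\omega_k\lesssim L^2$.

*3) The source codebook.* Let $\psi(s)=\frac1Th(V_s)-\log(\pi e)$. This function is nondecreasing and at most $\log(1+s)$. For $k\ge1$, put

$$u_k=e^{\psi(2^{-k-1})}-e^{\psi(2^{-k-2})}.$$

Then $\sum_ku_k\le5/4$. This term accounts for relays that decode part of the message and so forward no noise.

Set $\omega_k=u_k=0$ for $k\le0$, and define

$$w_i^1=\frac1N+(\omega_k+u_k)\frac{b_i}{b(\mathcal N_k)}\quad(i\in\mathcal N_k),\qquad\alpha(\Lambda)=1+\sum_{i\notin\Lambda}a_i(w_i^0+w_i^1).$$

We will prove that every cut satisfies

$$R\le\log\alpha(\Lambda)+\log\beta(\Lambda)-\tfrac12\eta(\Lambda)+O(\log L).\tag{8}$$

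This implies (4). Indeed, $w^1(\mathcal N)\le cL^2$ for a constant $c\ge1$. The vector $w=w^0/2+w^1/(2cL^2)$ lies in $[0,1]^N$ and satisfies

$$w(\Lambda)\le\tfrac12\eta(\Lambda)+\tfrac12,\qquad1+\sum_{i\notin\Lambda}a_iw_i\ge\frac{\alpha(\Lambda)}{2cL^2}.$$

### E. Checking the Cuts

Enlarging a cut decreases $\alpha$ and increases $\eta$, so it suffices to prove (8) for regular $\Lambda$. Fix one, and abbreviate its parameters to $\alpha,\beta,A$. Note that $\alpha\ge A/N$.

If $\eta(\Lambda)>2L$, then (8) follows from (7). If $\eta(\Lambda)\le2L$ and $\log(A\beta)>R+2L$, it is immediate. We may therefore assume that $\Lambda$ is critical.

Let $F$ consist of the relays outside $\Lambda$ with $w_i^0=1$ or $a_i\le\alpha/N$. Then $a(F)\le2\alpha$. Put $B=\mathcal N\setminus(\Lambda\cup F)$ and $B_k=B\cap\mathcal N_k$. Since $B_k\subseteq Q_k$, (5) and tightness give

$$\begin{aligned}\eta(B_k,\beta)&\le\eta(Q_k\cap\Lambda,\beta)+\eta(Q_k)-\eta(Q_k\cap\Lambda)\\&\le\eta(\Lambda,\beta)+w^0(Q_k\setminus\Lambda)\le\eta(\Lambda,\beta)+2^{1-k}\alpha.\end{aligned}\tag{9}$$

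Call a nonempty $B_k$ *weak* if $2^k\le L\alpha$, and *strong* otherwise.

*Weak classes.* Let $\Pi_0$ be the sum of their signals $S_{B_k}$ plus $Z^{(\beta)}$. Since $\eta(\Lambda,\beta)\le\log2$, (9) lets us apply Proposition 2 with $3L\alpha$ in place of $\alpha$. Hence

$$I(X;\Pi_0\mid V_s)\lesssim T\log L\qquad\text{for }s\le1/(L^2\alpha).\tag{10}$$

*Strong classes.* Here $k\ge1$ and $A/N\le2^k\le2A$, so there are $O(L)$ such classes. By (7) and criticality, $|\log\beta-\ell_k|\le3L$. We claim that

$$\eta(\Lambda,\beta)\le\omega_k+1/N.$$

If $\beta>\beta^*/(4N)$, the indicator in $\omega_k$ equals one and the claim holds. Otherwise $\Lambda\subseteq\Lambda^*$, because $\Lambda^*$ is regular. Then (5) gives

$$\eta(\Lambda,\beta)\le\eta(\Lambda^*,\beta)-\eta(\Lambda^*,N\beta)+\eta(\Lambda,N\beta)\le\omega_k+1/N.$$

Regularity of $\Lambda$ and the definition of $w^1$ also give

$$2^k(\omega_k+u_k+1/N)\le4\alpha.\tag{11}$$

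With (9), this shows that $\eta(B_k,\beta)\le6\alpha2^{-k}$.

List the strong classes as $k_1>\dots>k_m$. Put $s_j=2^{-k_j-1}$ and $\Pi_j=S_{B_{k_j}}+Z^{(\beta)}$, with independent noises. By Proposition 1 and (11), there is $\lambda\lesssim L\alpha$ such that

$$I(X;\Pi_j\mid V_{s_j})\le T\lambda s_j\quad\text{for all }j.$$

Also $\sum_j\lambda s_j\lesssim1$, since $s_j<1/(2L\alpha)$ and the $s_j$ at least double. Consider

$$\Phi_j(s)=\tfrac1TI(X;\Pi_1,\dots,\Pi_j,V_s)+\log s,\qquad\Phi_0=\psi.$$

Up to an additive constant, $T\Phi_j(s)$ equals $h(V_s\mid\Pi_1,\dots,\Pi_j)$. It is nondecreasing and concave in $s$, by de Bruijn's identity and monotonicity of Fisher information. Conditional independence given $X$ yields

$$0\le\Phi_j(s)-\Phi_{j-1}(s)\le\lambda s_j\qquad(s\le s_j).$$

Let $d_j$ be the slope of the chord of $\Phi_j$ over $[s_j/2,s_j]$, and let $d_0$ be that of $\psi$ over $[s_1/2,s_1]$. Concavity gives $d_j\le d_{j-1}+2\lambda$. By induction on $j$, using the last display for $s\le s_j$ and concavity for $s>s_j$,

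$$\Phi_m(s)\le\psi(s_1)+(d_0+2m\lambda)s+\sum_j\lambda s_j\qquad(s>0).$$

Data processing gives $\psi(s_1)-\psi(s_1/2)\le\log2$. Therefore $e^{\psi(s_1)}d_0\le4u_{k_1}/s_1\lesssim\alpha$, by (11). Choosing $1/s=d_0+L^2\alpha$, we obtain

$$\tfrac1TI(X;\Pi_1,\dots,\Pi_m,V_s)\le\log\big(e^{\psi(s_1)}(d_0+L^2\alpha)\big)+O(1)\le\log(L^2\alpha)+O(1).\tag{12}$$

If $m=0$, the final bound holds directly with $1/s=L^2\alpha$.

*Combining the classes.* The sum $\Pi_0+\dots+\Pi_m$ is $S_B$ plus noise of variance $(m+1)\beta$. Reducing this variance to $\beta$ adds at most $T\log(m+1)$ to the mutual information. Thus

$$\begin{aligned}I(X;Y_F,S_B+Z^{(\beta)})\le{}&I(X;\Pi_1,\dots,\Pi_m,V_s)+I(X;\Pi_0\mid V_s)\\&+I(X;Y_F\mid V_s)+T\log(m+1).\end{aligned}$$

The third term is at most $T\log(1+a(F)s)\le T$. By (10) and (12), the total is at most $T\log\alpha+O(T\log L)$. Substituting in (6) proves (8). Theorem 1 is now reduced to the two propositions.

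## VI. Information and Forwarded Noise

We compare the superposed signal with separate noisy descriptions of the relay signals. The descriptions must be coarse enough that their rate is controlled by the forwarded noise. They must also be fine enough that what they omit is hidden by that noise.

Rescale so that $\beta=1$, and write $Y=S_B+Z^{(1)}$ and $U=U_B$.

### A. Descriptions

Let $\xi_{it}(\gamma)=\gamma U_i[t]+\mathsf B_{it}(\gamma)$, where the $\mathsf B_{it}$ are independent standard complex Brownian motions. For $\tau\in[0,\infty)^T$, let $O_i^\tau$ consist of the paths $\xi_{it}$ on $[0,e^{-\tau_t}]$, for all $t$. This is equivalent to observing each $U_i[t]$ in Gaussian noise of variance $e^{\tau_t}$. Write $O^\tau=(O_i^\tau)_{i\in B}$.

We repeatedly use the I-MMSE identity [17]: the derivative of mutual information with respect to the SNR of one complex coordinate is the minimum mean square error of that coordinate.

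Condition on $X=x$, so that the $U_i$ are independent. Define

$$I_x=I(U;Y\mid X=x),\qquad f(\tau)=\sum_{i\in B}I(U_i;O_i^\tau\mid X=x),\qquad|\tau|=\sum_t|\tau_t|.$$

Thus $\mathbf EI_X=T\eta(B)$. The function $f$ is nonincreasing. It is also submodular, because disjoint increments of the paths are independent given $U$:

$$f(\tau\wedge\rho)+f(\tau\vee\rho)\le f(\tau)+f(\rho).$$

Here $\wedge$ and $\vee$ denote coordinatewise minimum and maximum.

A *profile* is a vector in $\mathbb Z_{\ge0}^T$. It is *$\nu$-optimal* if it minimizes $f(\tau)+\nu|\tau|$ among profiles. Fix $\kappa=c_0L^2$ for a sufficiently large constant $c_0$. The appendix proves the following four lemmas.

**Lemma 1.** Let $O$ be generated from $Y_i$ by a channel with a density. If $a_is\le\varepsilon\le1/2$, then for any law of $X$,

$$I(X;O\mid V_s)\le2\varepsilon I(Y_i;O\mid X).$$

**Lemma 2.** For each $x$, there is a profile with $|\tau|\lesssim I_x$ and $f(\tau)\lesssim LI_x+T/N$. Consequently, if $\kappa/4\le\nu\le4\kappa$, every $\nu$-optimal profile satisfies

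$$|\tau|+f(\tau)/\kappa\lesssim I_x+T/N.$$

**Lemma 3.** If $\tau$ is $(\kappa/4)$-optimal for $x$, then

$$I(U;Y\mid O^\tau,X=x)\ge(1-N^{-4})|\tau|-O(T).$$

**Lemma 4.** Suppose $a_is\le\varepsilon$ for all $i\in B$, where $N^{-2}\le\varepsilon\le1/L$. For each $x$, choose a $4\kappa$-optimal profile $\tau^-$ and a $(\kappa/4)$-optimal profile $\tau^+$. There is a profile $\hat\tau$, depending only on $V_s$, such that for every $x$,

$$\mathbf E\big[\,|(\tau^--\hat\tau)^+|+|(\hat\tau-\tau^+)^+|\ \big|\ X=x\big]\lesssim\varepsilon L\,(I_x+T/N).$$

Lemma 3 says that forwarded noise fills the received signal below an optimal profile. Optimal profiles depend on the codeword, and Lemma 4 is what lets us reveal a suitable profile without revealing much about $X$.

### B. Proof of Proposition 1

Let $\tau=\tau(X)$ be the first profile in Lemma 2, and put $\Gamma=(V_s,\tau)$. Comparison with a geometric law shows that any random profile $\rho$ satisfies

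$$H(\rho)\le\lambda\,\mathbf E|\rho|-T\log(1-e^{-\lambda})\qquad(\lambda>0).\tag{13}$$

Taking $\lambda=L$, we see that $H(\tau)$, $\mathbf E|\tau|$ and $\mathbf Ef(\tau)$ are all $O(TL\eta(B)+T/N)$.

Lemma 1, applied conditionally on $\tau$, gives

$$I(X;O^\tau\mid\Gamma)\le\sum_iI(X;O_i^\tau\mid\Gamma)\le\mathbf Ef(\tau),\qquad\sum_iI(U_i;O_i^\tau\mid\Gamma)\le2\,\mathbf Ef(\tau).$$

Let $\hat U_i=\mathbf E[U_i\mid O_i^\tau,\Gamma]$ and $d_t=\sum_i\mathbf E[\,|U_i[t]-\hat U_i[t]|^2\mid\Gamma]$. Mutual information is concave under a common scaling of the SNRs, so $\mathbf E\sum_te^{-\tau_t}d_t\le2\,\mathbf Ef(\tau)$.

The fading coefficients are independent and centered. Hence $\sum_ig_i[t]\hat U_i[t]$ estimates $S_B[t]$ with mean square error $d_t$, and

$$I(U;Y\mid O^\tau,\Gamma)\le\mathbf E\sum_t\log(1+d_t)\le\mathbf E|\tau|+2\,\mathbf Ef(\tau).$$

The proposition follows from

$$I(X;Y\mid V_s)\le H(\tau)+I(X;O^\tau\mid\Gamma)+I(U;Y\mid O^\tau,\Gamma).\qquad\blacksquare$$

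### C. Proof of Proposition 2

Let $V,V'$ be conditionally independent observations of $X$ with noise variance $s=1/(L^3\alpha)$. Since $I(X;V,V'\mid V_{1/\alpha})\le T\log(1+2L^3)$, it suffices to bound $I(X;Y\mid V,V')$.

Put $\varepsilon_k=2^ks\in[N^{-2},L^{-3}]$. There are $O(L)$ classes, so

$$\sum_k\varepsilon_k\big(\eta(B_k)+1\big)\lesssim L^{-2}.\tag{14}$$

*Step 1: a profile that is cheap to reveal.* For each $B_k$, let $f_k$, $\tau_k^\pm$ and $\hat\tau_k(V)$ be as in Lemma 4. Among the $(\kappa/4)$-optimal profiles for $f=\sum_kf_k$, let $\tau^*=\tau^*(X)$ have the largest sum.

Then $\tau_k^\pm\le\tau^*$. Indeed, for $\tau=\tau_k^\pm$,

$$f(\tau^*)-f(\tau\vee\tau^*)\ge f_k(\tau^*)-f_k(\tau\vee\tau^*)\ge f_k(\tau\wedge\tau^*)-f_k(\tau)\ge\tfrac\kappa4|(\tau-\tau^*)^+|,$$

so $\tau\vee\tau^*$ is also optimal. Define

$$\hat\tau=\bigvee_k\hat\tau_k,\qquad\rho=\Big(\hat\tau\vee\bigvee_k\tau_k^-\Big)\wedge\tau^*.$$

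Then $\tau_k^-\le\rho\le\tau^*$, and

$$|\rho-\hat\tau|\le\sum_k\big(|(\tau_k^--\hat\tau_k)^+|+|(\hat\tau_k-\tau_k^+)^+|\big).$$

Lemma 4 and (14) give $\mathbf E|\rho-\hat\tau|\lesssim T$. By (13), with one extra bit for each sign, $H(\rho\mid V)\lesssim T$.

*Step 2: the descriptions say little about $X$.* Put $\Gamma=(V,V',\rho)$. Apply Lemma 1 to $V'$, conditionally on $(V,\rho)$. With Lemma 2 and (14), this gives

$$\sum_iI(X;O_i^\rho\mid\Gamma)\le\sum_k2\varepsilon_k\,\mathbf Ef_k(\tau_k^-)\lesssim T.\tag{15}$$

*Step 3: the error of the descriptions.* For $u\in[0,1]$, let $O_i=O_i^{\rho+u}$, where $u$ is added to every coordinate. Put

$$\hat U_i=\mathbf E[U_i\mid O_i,\Gamma],\qquad\tilde U_i=\mathbf E[U_i\mid O_i,X,\Gamma].$$

By the I-MMSE identity, the derivative of $\sum_iI(X;O_i\mid\Gamma)$ in $u$ is

$$-\mathbf E\sum_{i,t}e^{-\rho_t-u}|\hat U_i[t]-\tilde U_i[t]|^2.$$

By (15), we can fix $u$ at which this has magnitude $O(T)$. Define

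$$d_t=\sum_i\mathbf E\big[|U_i[t]-\hat U_i[t]|^2\mid X,\Gamma\big],\qquad v_t(\tau)=\sum_i\mathrm{mmse}(U_i[t]\mid O_i^\tau,X=x).$$

Then $d_t$ is $v_t(\rho+u)$ plus the conditional mean of $\sum_i|\hat U_i[t]-\tilde U_i[t]|^2$. Both $v_t(\rho+u)$ and $v_t(\tau^*)$ are at most $v_t(\tau^*+1)$. Optimality gives $f(\tau^*)-f(\tau^*+2)\le\kappa T/2$, so the I-MMSE identity yields $\sum_te^{-\tau_t^*}v_t(\tau^*+1)\lesssim\kappa T$. Therefore

$$\mathbf E\sum_te^{-\tau_t^*}\big(d_t+v_t(\tau^*)\big)\lesssim\kappa T.\tag{16}$$

*Step 4: hiding the error.* Let $\sigma_t$ be the least integer with $\sigma_t\ge\rho_t$ and $e^{\sigma_t}\ge d_t$. Since $\mathbf E[d_t\mid\Gamma]\le Ne^{\rho_t+1}$, we have $\mathbf E|\sigma-\rho|\lesssim TL$. Taking $\lambda=1/L$ in (13) gives $H(\sigma\mid\Gamma)\lesssim T\log L$.

Let $\tilde Y=Y+\tilde Z$, where $\tilde Z$ is fresh Gaussian noise with variances $e^{\sigma_t}$. Adding noise increases entropy, so

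$$I(X;Y\mid\Gamma,\sigma)\le I(X;\tilde Y\mid\Gamma,\sigma)+I(\tilde Z;\tilde Y\mid X,\Gamma).\tag{17}$$

To bound the first term, reveal $O=(O_i)$ and subtract $\sum_ig_i[t]\hat U_i[t]$. Since $\sigma$ is a function of $(X,\Gamma)$, this term is at most

$$\sum_iI(X;O_i\mid\Gamma)+\mathbf E\sum_te^{-\sigma_t}d_t\lesssim T.$$

Conditioning on $O^{\tau^*}$ can only increase the second term, because $O^{\tau^*}$ is independent of $\tilde Z$ given $(X,\Gamma)$. That term is therefore at most

$$\mathbf E\sum_t\log\big(1+e^{\sigma_t}+v_t(\tau^*)\big)-I(U;Y\mid O^{\tau^*},X).$$

Now use $e^{\sigma_t}\le e^{\tau_t^*}+e\,d_t$, Lemma 3, Jensen's inequality and (16). The result is $O(T\log\kappa)+N^{-4}\mathbf E|\tau^*|$. The last summand is $O(T)$ by Lemma 2, since $\eta(B)\le\sum_k\eta(B_k)\lesssim N^{3/2}$.

Adding $H(\rho\mid V)$ and $H(\sigma\mid\Gamma)$ to (17) gives $I(X;Y\mid V,V')\lesssim T\log L$. $\blacksquare$

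## VII. Sharpness of the Gap

We now prove Theorem 2. Take $a_i=a$ and $b_i=b$ for all $i$. The cuts $\mathcal N$ and $\emptyset$ show that both $R^*$ and (3), for any $w_i\ge0$, are at most

$$\log\big(1+a\log(1+Nb)\big).\tag{18}$$

For (3), use $w_i/(1+w_i)\le\log(1+w_i)$.

*Phase fading.* We let the largest relay observation determine the received amplitude. Let $K=\lfloor L^{1/3}\rfloor$. Let $y\sim\sqrt{2L}$ be the value that a real standard Gaussian exceeds with probability $1/N$. Choose $a=K^2/(2y^2)$ and $b=2e^{3K}/N$. Then (18) is $O(1)$.

The source sends $X=k/K$, with $k$ uniform on $\{1,\dots,K\}$. Relay $i$ forms $\tilde Y_i=\sqrt2\,\mathrm{Re}(\bar h_iY_i)$, which equals $k/y$ plus real standard Gaussian noise. It computes

$$J_i=\min\big(K,\lfloor y(\tilde Y_i-y)\rfloor\big)$$

and sends $X_i=U_i/\sqrt b$, where $U_i=e^{J_i}\mathbf 1\{J_i\ge0\}$. Since $K/y\to0$, the Gaussian tail asymptotics give

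$$\mathbf P(J_i\ge j\mid k)=(1+o(1))\,e^{k-j}/N$$

uniformly for $0\le j,k\le K$. In particular, the power constraints hold.

Put $r=\lfloor\log K\rfloor$. With probability $1-o(1)$, we have $k>2r$ and $|\max_iJ_i-k|\le r$. Also, given $k$, the sum $\sum_iU_i^2\mathbf 1\{J_i\le k+r\}$ has mean $O(e^{2k+r})$. So $\sum_iU_i^2$ lies in $[e^{2k-2r},e^{2k+2r}]$ with probability $1-o(1)$.

By the first bound in (20) below, $\mathbf P(|S_{\mathcal N}|^2\le z\mid U)\le e(1+\|U\|^2/z)^{-c}$ for some $c>0$. Together with Markov's inequality, this shows that $\big|\log|Y|-k\big|\le2r$ with probability $1-o(1)$. Fano's inequality for lists gives $I(k;Y)\ge(1-o(1))\log K$. The relay maps are memoryless, so this rate is achievable.

*Rayleigh fading.* Choose $a=1$ and $b=L/N$, so that (18) is $O(\log\log L)$. Relay $i$ sends $\sqrt{N/2}\,Y_i/h_i$ if $|h_i|^2>L$, an event of probability $1/N$. Otherwise it is silent. With probability tending to $1/e$, exactly one relay transmits, and the end-to-end SNR is then at least a constant times $L\min(1,|g_i|^2)$. Thus $C\ge(1/e-o(1))\log L$. $\blacksquare$

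### A. Discussion

Two examples show where the earlier $\log N$ gap comes from.

If $a_i=b_i=1$, the cutset bound is at least $\log N-O(1)$. Theorem 1 and (18) give $C=O(\log\log N)$. Nearly the whole gap is slack in the upper bound.

If $a_i=1$ and $b_i=e^N$, the choice $w_i=1$ gives $R^*\ge\log N$. Quantizing at $N$ times the noise level achieves at most $\log2$. So does partial decode-and-forward, whose sum rate to identical relays is at most the capacity of one first-hop link. Nearly the whole gap is a loss in the strategies.

The fading on the second hop is essential to (2). With static, known phases and $a_i=b_i=1$, amplify-and-forward adds the relay signals coherently and achieves $\log N-O(1)$ [7].

## VIII. Conclusion

For arbitrary link strengths, the program (2) gives the capacity of the fast-fading diamond network within $O(\log\log N)$ bits. Noisy network coding with optimized Gaussian quantizers achieves this accuracy, and its worst-case loss has exactly this order. The converse improves on the cutset bound by accounting for the noise that any useful relay operation must either forward or remove by decoding. We have not obtained an $o(\log N)$ approximation for static channels with arbitrary known gains, where coherent combining calls for a different formula.

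## Appendix

### A. Proof of Lemma 1

We may take $\varepsilon=a_is$. Let $p(o\mid y)$ be the channel density, and put

$$q(o\mid v)=\mathbf E\,p\big(o\mid\sqrt{a_i}\,v+Z^{(1-\varepsilon)}\big).$$

Borell's inequality [18] states that if $Z,Z'$ are standard Gaussian vectors with correlation $\sqrt\varepsilon$ and $\phi\ge0$, then

$$\mathbf E\log\mathbf E[\phi(Z)\mid Z']\ge\frac1{1-\varepsilon}\log\mathbf E\,\phi(Z)^{1-\varepsilon}.$$

Apply it given $X=x$, and then apply Jensen's inequality under the law of $Y_i$ given $(x,o)$:

$$\begin{aligned}\mathbf E[\log q(o\mid V_s)\mid x]&\ge\frac1{1-\varepsilon}\log\Big(p(o\mid x)\,\mathbf E[p(o\mid Y_i)^{-\varepsilon}\mid x,o]\Big)\\&\ge\log p(o\mid x)-\frac\varepsilon{1-\varepsilon}\,\mathbf E\Big[\log\frac{p(o\mid Y_i)}{p(o\mid x)}\,\Big|\,x,o\Big].\end{aligned}$$

Since $O$ and $V_s$ are independent given $X$,

$$I(X;O\mid V_s)\le\mathbf E\log\frac{p(O\mid X)}{q(O\mid V_s)}\le\frac\varepsilon{1-\varepsilon}I(Y_i;O\mid X).\qquad\blacksquare$$

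### B. A Projection Lemma

For a complex vector $\Delta$, let $D(\Delta)=-\log\mathbf E\exp(-|\sum_ig_i\Delta_i|^2)$. Put $n_0=\lceil2/\theta\rceil$. Let $\|\Delta\|_*$ be the Euclidean norm after deleting the $n_0$ entries of largest magnitude.

**Lemma 5.** Let $U$ be any square-integrable array independent of the fading and destination noise, and let $I_0=I(U;Y)$. There is an array $U'$, jointly distributed with $U$, such that the vectors $\Delta_t=(U_i[t]-U'_i[t])_i$ satisfy

$$I(U;U')+\sum_t\mathbf ED(\Delta_t)\le I_0+2\min(I_0,T).\tag{19}$$

Here $I(U;U')$ is not conditioned on the fading. Moreover,

$$D(\Delta)\gtrsim\log(1+\|\Delta\|^2),\qquad D(\Delta)\ge\log(1+\|\Delta\|_*^2)-O(1).\tag{20}$$

*Proof.* Write $G$ for the fading array. Let $U'$ be a conditionally independent copy of $U$ given $(Y,G)$. Each of $U$ and $U'$ is independent of $G$, so

$$I_0\ge I(U;U'\mid G)=I(U;U')+I(U,U';G).$$

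Apply the variational formula for relative entropy with the test function $\sum_t[D(\Delta_t)-|\sum_ig_i[t]\Delta_{t,i}|^2]$. Its exponential has mean one under independent fading. Hence

$$I(U,U';G)\ge\sum_t\mathbf ED(\Delta_t)-2\,\mathrm{mmse}(S_B\mid Y,G).$$

This minimum mean square error is at most $T$. It is also at most $I_0$, by concavity in SNR. This proves (19).

For (20), use $e^{-|z|^2}=\mathbf Ee^{2\mathrm i\,\mathrm{Re}(\bar\omega z)}$ with $\omega\sim\mathcal{CN}(0,1)$. By (1),

$$e^{-D(\Delta)}\le\mathbf E\prod_i(1+\zeta|\Delta_i|^2)^{-\theta},$$

where $\zeta$ is a unit exponential variable. With $y=\|\Delta\|^2$, this is at most $\mathbf E(1+\zeta y)^{-\theta}$. That function is below one for $y>0$, equals $1-\theta y+o(y)$ near zero, and is $O(y^{-\theta})$ at infinity. The first bound follows.

For the second, deal the entries cyclically into $n_0$ groups in order of decreasing magnitude. Each group has squared norm at least $\|\Delta\|_*^2/n_0$. Thus

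$$e^{-D(\Delta)}\le\mathbf E(1+\zeta\|\Delta\|_*^2/n_0)^{-2}\le\min(1,n_0/\|\Delta\|_*^2).\qquad\blacksquare$$

### C. Revealing the Descriptions Gradually

For the rest of the appendix, condition on $X=x$. For an integer $j\ge0$, the *cell* $c=(t,j)$ consists of the increments of all the paths $\xi_{it}$, $i\in B$, on $[e^{-j-1},e^{-j}]$. Thus $O^\tau$ consists of the cells with $j\ge\tau_t$.

A *sweep* starts from some $O^\tau$ and reveals finitely many further cells, in decreasing order of $j$ within each time slot. For $c=(t,j)$ and $u\in[j,j+1]$, let $m_{it}(u)$ be the conditional mean of $U_i[t]$ given everything revealed earlier and the part of $c$ up to $e^{-u}$. Put

$$W_{i,c}=\int_j^{j+1}e^{-u}|U_i[t]-m_{it}(u)|^2\,du,\qquad W_c=\sum_iW_{i,c},\qquad\mu_c=\mathbf EW_c.$$

The $W_{i,c}$ are independent across $i$ and have mean at most one. By the I-MMSE identity, $\mu_c$ is the information that $c$ adds about $U$. We need three facts.

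*Side information.* Suppose the noise in the newly revealed cells is independent of $(U,\Xi,O^\tau)$. Define $W^\Xi_{i,c}$ by also giving $\Xi$ to the estimator. The chain rule gives

$$\sum_c\mathbf E(W_c-W_c^\Xi)=I(\Xi;\text{new cells}\mid O^\tau)\le I(\Xi;U\mid O^\tau).\tag{21}$$

*Tails.* Up to sign, the normalized estimation error is a $\mathcal{CN}(0,1)$ variable minus its conditional mean. Jensen's and the Cauchy–Schwarz inequalities give

$$\mathbf Ee^{W_{i,c}/8}\le2,\qquad\mathbf E\big[W_{i,c}\mathbf 1\{W_{i,c}>z\}\big]\le32e^{-z/16}.\tag{22}$$

If $\Xi$ is independent of the Brownian motions, the same bounds hold for $W_{i,c}^\Xi$ conditionally on $\Xi$. Put

$$M=64L,\qquad\bar W_c=\sum_iW_{i,c}\mathbf 1\{W_{i,c}\le M\}.$$

*Ordering.* Let $\tau$ be $\nu$-optimal. Give the cells with $j<\tau_t$ nonnegative weights $p_c$ that are nondecreasing in $j$. Sweep them from $O^\tau$ in order of decreasing weight. By optimality, the first $n$ cells have total information at least $\nu n$. Summation by parts gives

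$$\sum_cp_c\mu_c\ge\nu\sum_cp_c\quad\text{over any initial segment of the sweep}.\tag{23}$$

Similarly, give the cells with $\tau_t\le j<j_0$ nonnegative weights that are nonincreasing in $j$. Sweep them from the constant profile $j_0$ in order of increasing weight. The last $n$ cells have total information at most $\nu n$, so

$$\sum_cp_c\mu_c\le\nu\sum_cp_c.\tag{24}$$

### D. Proof of Lemma 2

Take $U'$ from Lemma 5, independently of the Brownian motions. Put $D_t=\log(1+\|\Delta_t\|^2)$ and $A_t=\lfloor D_t\rfloor$. By (19), (20) and (13),

$$I(U;U')+\sum_t\mathbf ED_t\lesssim I_x,\qquad H(A)\lesssim LI_x+T/N.$$

Let $\tau_t$ be the least $j\ge0$ with $\mathbf P(A_t>j)\le1/16$. Then $|\tau|\le16\,\mathbf E|A|\lesssim I_x$.

Sweep from a large constant profile $j_0$ down to $\tau$. For $c=(t,j)$, let $\mathcal E_c=\{A_t\le j\}$ and $q_c=1-\mathbf P(\mathcal E_c)$. Then $q_c\le1/16$ and $\sum_cq_c\le\mathbf E|A|$. We split $\mu_c$ into three parts.

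First, take $\Xi=(U',A)$ in (21). Use $U'_i[t]$ as the estimate on $\mathcal E_c$, and keep the old estimate otherwise. Since $\sum_{j\ge A_t}e^{-j}\|\Delta_t\|^2\le6D_t$,

$$\sum_c\mathbf E[W_c\mathbf 1_{\mathcal E_c}]\le I(U;U')+H(A)+6\sum_t\mathbf ED_t.$$

Second, independence gives $\mathbf E\bar W_c^2\le\mu_c^2+M\mu_c$. Hence

$$\mathbf E[\bar W_c\mathbf 1_{\mathcal E_c^{\mathrm c}}]\le\sqrt{q_c(\mu_c^2+M\mu_c)}\le\mu_c/2+Mq_c.$$

Third, let $m^A_{it}$ be the conditional mean when $A$ is also known, and put $R_{i,c}=\int_j^{j+1}e^{-u}|m_{it}(u)-m^A_{it}(u)|^2du$. Orthogonality and (21) give $\sum_{i,c}\mathbf ER_{i,c}\le H(A)$. Since $W_{i,c}\le2W^A_{i,c}+2R_{i,c}$,

$$W_{i,c}\mathbf 1\{W_{i,c}>M\}\le4W^A_{i,c}\mathbf 1\{W^A_{i,c}>M/4\}+4R_{i,c}.$$

Applying (22) conditionally on $A$ yields

$$\sum_c\mathbf E[(W_c-\bar W_c)\mathbf 1_{\mathcal E_c^{\mathrm c}}]\le128\sum_cq_c+4H(A).$$

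Add the three bounds and absorb $\frac12\sum_c\mu_c$. This gives $f(\tau)-f(j_0)=\sum_c\mu_c\lesssim LI_x+T/N$. Finally, $f(j_0)\to0$ as $j_0\to\infty$. The statement about optimal profiles follows by comparison with $\tau$. $\blacksquare$

### E. Proof of Lemma 3

Apply Lemma 5 conditionally on $O^\tau$, and now put $D_t=\log(1+\|\Delta_t\|_*^2)$. Let $K_t$ be the number of integers $j$ with $D_t\le j<\tau_t$. Then $D_t\ge\tau_t-K_t-1$, so

$$I(U;Y\mid O^\tau)\ge|\tau|+I(U;U'\mid O^\tau)-\mathbf E|K|-O(T).\tag{25}$$

For cells with $j<\tau_t$, let $\mathcal E_c=\{D_t\le j\}$ and $p_c=\mathbf P(\mathcal E_c)$. Then $\sum_cp_c=\mathbf E|K|$. Sweep these cells as in (23).

Let $\Xi$ consist of $U'$, $K$, and the indices of the deleted entries of $\Delta_t$ in each slot with $K_t>0$. By (13),

$$I(\Xi;U\mid O^\tau)\le I(U;U'\mid O^\tau)+(1+n_0L)\,\mathbf E|K|+T.$$

On $\mathcal E_c$, estimate the undeleted entries by $U'$. Their total contribution to the error is then at most one. Keeping all other estimates unchanged shows that

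$$\mathbf E(W_c-W_c^\Xi)\ge\mathbf E\big[(\bar W_c-n_0M-1)\mathbf 1_{\mathcal E_c}\big].$$

By (22), $\mathbf E\bar W_c\ge\mu_c-1$. The Chernoff bound for independent summands in $[0,M]$ gives $\bar W_c\ge\frac12\mathbf E\bar W_c-20ML$ except with probability $N^{-5}$. Since $\mu_c\le N$,

$$\mathbf E(W_c-W_c^\Xi)\ge p_c\big(\mu_c/2-O(L^2)\big)-N^{-4}.$$

Sum over cells and use (21) and (23):

$$I(U;U'\mid O^\tau)\ge\big(\kappa/8-O(L^2)\big)\mathbf E|K|-T-N^{-4}|\tau|.$$

The implied constant does not depend on $c_0$. For $c_0$ large, the coefficient of $\mathbf E|K|$ is at least one. Substitution in (25) proves the lemma. $\blacksquare$

### F. Proof of Lemma 4

Write $V=V_s$. For $v\in\mathbb C^T$, consider the auxiliary law in which each relay receives $\sqrt{a_i}\,v+Z^{(1-a_is)}$, with independent noises. Define $f^v$ in the same way as $f$, but under this law.

Choose $j_0$ larger than every entry of $\tau^\pm$ for all of the finitely many $x$. Let $\hat\tau(v)$ minimize $f^v(\tau)+\kappa|\tau|$ over $\{0,\dots,j_0\}^T$, with a fixed tie-breaking rule. This map does not depend on $x$.

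Fix $x$. For any one relay, averaging its auxiliary law over $V$ recovers its true law. In the resulting coupling, $V$ and $Y_i$ are jointly Gaussian with squared correlation at most $\varepsilon$. Gaussian hypercontractivity [18] and strong data processing [19] then give

$$\|\mathbf E[\phi(Y_i)\mid V]\|_2\le\|\phi(Y_i)\|_{1+\varepsilon},\qquad I(V;O)\le\varepsilon I(Y_i;O),\tag{26}$$

for every function $\phi$ and every $O$ generated from $Y_i$.

Fix a sweep. Let $m_c(V)$ be the mean of $W_c$ under the auxiliary law, with the estimators still designed for the true law given $x$. The information added by $c$ under the auxiliary law is $m_c(V)-d_c(V)$, where $d_c(V)\ge0$ is the loss from using those estimators.

Apply (21) to each relay with $\Xi=V$, and then use (26). For an initial segment ending at a profile $\rho$,

$$\sum_c\mathbf Ed_c(V)\le\varepsilon f(\rho).\tag{27}$$

We also claim that, for some $\delta$ with $\varepsilon\le\delta\lesssim\varepsilon L$,

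$$\mathrm{Var}\,m_c(V)\le\delta(\mu_c^2+\mu_c).\tag{28}$$

To see this, let $\phi=\mathbf E[W_{i,c}\mid Y_i]$, with mean $\mu_i\le1$. By (22), $\mathbf E\phi^2\le c'$ for a constant $c'\ge1$. Hölder's inequality and (26) give

$$\|\mathbf E[\phi\mid V]\|_2^2\le\mu_i^2(c'/\mu_i)^{4\varepsilon}.$$

The variance of $\mathbf E[\phi\mid V]$ is therefore $O(\varepsilon L\mu_i^2)$ if $\mu_i\ge N^{-4}$, and $O(N^{-3}\mu_i)$ otherwise. Adding standard deviations over $i$ and using $\varepsilon\ge N^{-2}$ proves (28).

*The excess over $\tau^+$.* Let $\mathcal A=\{(t,j):\tau_t^+\le j<\hat\tau_t\}$ and $p_c=\mathbf P(c\in\mathcal A)$. Sweep down to $\tau^+$ as in (24).

Compare $\hat\tau$ with $\hat\tau\wedge\tau^+$. Under the auxiliary law, the cells in $\mathcal A$ add at least $\kappa|\mathcal A|$ information to $O^{\hat\tau}$. Revealed in the sweep instead, each is conditioned on fewer cells and so adds at least as much. Hence $\kappa|\mathcal A|\le\sum_{c\in\mathcal A}m_c(V)$.

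By (28), $\mathbf E(m_c-2\mu_c-1)^+\le\delta\mu_c/4$. With (24), this gives

$$\kappa\,\mathbf E|\mathcal A|\le\sum_c\big[p_c(2\mu_c+1)+\delta\mu_c/4\big]\le(\kappa/2+1)\,\mathbf E|\mathcal A|+\delta f(\tau^+)/4.$$

Thus $\mathbf E|(\hat\tau-\tau^+)^+|\lesssim\delta f(\tau^+)/\kappa$.

*The shortfall from $\tau^-$.* Now let $\mathcal A=\{(t,j):\hat\tau_t\le j<\tau_t^-\}$ and $p_c=\mathbf P(c\in\mathcal A)$. Sweep from $\tau^-$ as in (23). Let $\mathcal K$ be the initial segment on which $p_c\ge16\delta$, and put $P=\sum_{c\in\mathcal K}p_c$. Then

$$\mathbf E|\mathcal A|\le P+16\delta|\tau^-|.\tag{29}$$

Compare $\hat\tau$ with $\hat\tau\vee\tau^-$. This time each cell is conditioned on more cells in the sweep, so

$$\kappa|\mathcal A|\ge\sum_{c\in\mathcal A\cap\mathcal K}\big(m_c(V)-d_c(V)\big).$$

For $c\in\mathcal K$, the Cauchy–Schwarz inequality and (28) give

$$\mathbf E[m_c\mathbf 1\{c\in\mathcal A\}]\ge p_c\mu_c-\tfrac14p_c(\mu_c+1).$$

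By (27),

$$\sum_{c\in\mathcal K}\mathbf Ed_c\le\varepsilon f(\tau^-)+\tfrac1{16}\sum_{c\in\mathcal K}p_c\mu_c.$$

Since $\sum_{\mathcal K}p_c\mu_c\ge4\kappa P$ by (23), we obtain $\kappa\,\mathbf E|\mathcal A|\ge2\kappa P-\varepsilon f(\tau^-)$. Together with (29), this yields

$$\mathbf E|(\tau^--\hat\tau)^+|\lesssim\delta\big(|\tau^-|+f(\tau^-)/\kappa\big).$$

Applying Lemma 2 to $\tau^+$ and $\tau^-$ completes the proof. $\blacksquare$

## References

[1] B. Chern and A. Özgür, "Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits," *IEEE Trans. Inf. Theory*, 2014; arXiv:1207.5660.

[2] B. Schein and R. Gallager, "The Gaussian parallel relay network," *Proc. ISIT*, 2000.

[3] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[4] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

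[5] A. Sengupta, I.-H. Wang and C. Fragouli, "Optimizing quantize-map-and-forward relaying for Gaussian diamond networks," *Proc. ITW*, 2012.

[6] R. Kolte, A. Özgür and A. El Gamal, "Capacity approximations for Gaussian relay networks," *IEEE Trans. Inf. Theory*, 2015; arXiv:1407.3841.

[7] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian $N$-relay diamond network," *IEEE Trans. Inf. Theory*, 2013; arXiv:1008.3813.

[8] T. A. Courtade and A. Özgür, "Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cutset bound plausible?" *Proc. ISIT*, 2015.

[9] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374.

[10] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[11] J. Liu, R. van Handel and S. Verdú, "Second-order converses via reverse hypercontractivity," *Math. Stat. Learn.*, 2019.

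[12] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[13] Y. Oohama, "Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder," *IEEE Trans. Inf. Theory*, 2005.

[14] A. Sanderovich, S. Shamai, Y. Steinberg and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

[15] T. A. Courtade, "A strong entropy power inequality," *IEEE Trans. Inf. Theory*, 2018.

[16] T. Orponen, "Projections of planar sets in well-separated directions," arXiv:1504.07189.

[17] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[18] E. Nelson, "The free Markoff field," *J. Funct. Anal.*, 1973; C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, 1982.

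[19] E. Erkip and T. M. Cover, "The efficiency of investment information," *IEEE Trans. Inf. Theory*, 1998. See also M. Raginsky and I. Sason, arXiv:1212.4663, Section 3.2.

[20] M. Madiman, "On the entropy of sums," *Proc. ITW*, 2008.

[21] A. Schrijver, *Combinatorial Optimization*, Springer, 2003.

[22] D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.
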